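\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fh}{\mathfrak h}
\newcommand{\rH}{\mathrm H}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\text{\'et}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}

\title[Kneser Neighbors and Derived Isogenies]{Kneser Neighbors and Derived Isogenies of K3 Surfaces in Odd Characteristic}
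\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bragg and Yang determined which lattices in the rational \'etale and crystalline cohomology of a K3 surface in characteristic $p\ge5$ come from derived isogenous K3 surfaces. We give a short proof of their theorem, valid for all odd $p$. The lattice is changed one prime at a time through Kneser neighbors, each realized by a moduli space of twisted vector bundles of prime rank. The argument invokes neither twisted Mukai crystals nor strong approximation, and it treats supersingular surfaces without the Tate conjecture or the crystalline Torelli theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a new proof of the existence theorem of Bragg and Yang \cite{BY} for derived isogenies of K3 surfaces.

Fix an algebraically closed field $k$ of characteristic $p>2$, with ring of Witt vectors $W$. For a smooth projective variety $Z$ over $k$ put $\rH^*(Z)=\rH^*_\et(Z,\widehat\bZ^p)\times\rH^*_{\mathrm{cris}}(Z/W)$. Let $X$ and $Y$ be K3 surfaces with Brauer classes $\alpha$ and $\beta$. The Mukai vector of the kernel of a Fourier--Mukai equivalence $D^b(Y,\beta)\to D^b(X,\alpha)$ induces an isomorphism $\fh^2_{\mathrm{tr}}(Y)\to\fh^2_{\mathrm{tr}}(X)$ of transcendental motives \cite[Thm~2.1]{Huy}.

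\begin{definition}[{\cite[\S4]{BY}}]
An \emph{isogeny} is an isomorphism $f:\fh^2(Y)\to\fh^2(X)$ of rational Chow motives whose realization $\rH^2(Y)_\bQ\to\rH^2(X)_\bQ$ is an isometry. It is a \emph{primitive derived isogeny} if its transcendental part comes from a Fourier--Mukai equivalence as above. Composites of these are called \emph{derived isogenies}.
\end{definition}

Let $\Lambda$ be the K3 lattice and $\Lambda^p=\Lambda\otimes\widehat\bZ^p$. Let $\Lambda_p$ be $\Lambda\otimes W$ with any structure of K3 crystal \cite[Def.~3.1]{Ogus}.

\begin{theorem}\label{thm:main}
Let $X$ be a K3 surface over $k$, and let $\iota:\Lambda^p\times\Lambda_p\hookrightarrow\rH^2(X)_\bQ$ be an isometric embedding compatible with Frobenius. The following are equivalent.
\begin{enumerate}
\item[(a)] There are a K3 surface $Y$ and a derived isogeny $f:\fh^2(Y)\to\fh^2(X)$ with $f(\rH^2(Y))=\im(\iota)$.
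\item[(b)] $\iota$ maps the slope $<1$ part of $\Lambda_p$ onto the slope $<1$ part of $\rH^2_{\mathrm{cris}}(X/W)$.
\end{enumerate}
\end{theorem}

For $p\ge5$ this is \cite[Thm~1.2]{BY}, the analog in characteristic $p$ of a theorem of Huybrechts \cite[Thm~0.1]{Huy} which refines work of Buskin \cite{Buskin}. Condition (b) can always be arranged by a Frobenius twist, which gives the following.

\begin{corollary}\label{cor:main}
For every $X$ and $\iota$ as in Thm~\ref{thm:main}, there are a K3 surface $Y$ and an isogeny $f:\fh^2(Y)\to\fh^2(X)$ with $f(\rH^2(Y))=\im(\iota)$.
\end{corollary}

This was shown in \cite[Thm~1.4]{BY} for $k=\overline{\mathbf F}_p$ and $p\ge5$, under additional hypotheses on $\Pic(X)$.

\subsection{Ideas of proof}
As in \cite{Huy} and \cite{BY}, the surface $Y$ is an iterated moduli space of twisted sheaves. Three parts of the argument of \cite{BY} are replaced.

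(1) Bragg and Yang factor an adelic isometry into reflections in vectors whose squares are rational integers. This takes strong approximation, Cartan--Dieudonn\'e theorems, and Ito's construction of K3 surfaces of given height and Picard number. We move lattices rather than isometries, passing from a lattice to a neighbor at a single prime $q$. The Mukai vector is then always $(q,0,0)$, and no local-global problem arises. A chain of neighbors is found by induction on an index (Lem.~\ref{lem:chain}).

(2) They construct twisted Mukai crystals and use the integrality of the whole cohomological Fourier--Mukai transform. We use only the integrality of $c_1$ and $c_2$ on a Brauer--Severi variety. The resulting congruence \eqref{eq:key} serves for both implications of Thm~\ref{thm:main}.

(3) For supersingular surfaces they appeal to the crystalline Torelli theorem and to \cite[Prop.~5.2.5]{BL}, which connects every supersingular K3 surface to the one of Artin invariant $1$. We apply the same induction as in (1) to the initial lattice and to the target lattice, and observe that the second chain can be run backwards (Lem.~\ref{lem:reverse}).

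Both proofs need the existence of two-dimensional moduli spaces of twisted sheaves. We need it only in prime rank, and the appendix derives that case from published results.

The neighbor method is due to Kneser \cite{Kneser}. Valloni \cite{Valloni} used it, together with the global Torelli theorem, to construct isogenies of complex K3 surfaces from isotropic Brauer classes. It is also cited in Zou's recent work on supersingular K3 surfaces \cite{Zou}. Reading off integral structures on a Brauer--Severi variety is Yoshioka's idea \cite[\S3]{Yoshioka}, and integrality of crystalline twisted Chern characters is treated in \cite[App.~A]{BraggDerived}. Our Lem.~\ref{lem:flat} is essentially in \cite[\S1]{Ogus} and \cite[Lem.~3.4.11]{BL}. The passage through Artin invariant $1$ is a lattice version of the strategy of \cite{BL}. We prove all of these statements in the form in which they are used.

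\subsection{Plan of paper}
In \S\ref{sec:B} we attach B-fields to twisted vector bundles and prove the integrality lemma. In \S\ref{sec:action} we deduce (a)$\Rightarrow$(b). The converse and Cor.~\ref{cor:main} are proved in \S\ref{sec:existence}.

\subsection{Notation}\label{ssec:notation}
\begin{itemize}
\item The letter $q$ denotes any prime. We put $R=R_q=\bZ_q$ for $q\ne p$ and $R_p=W$, and write $\rH^*(Z,R)$ for \'etale or crystalline cohomology accordingly. \'Etale Tate twists are trivialized. Cohomology of $\mu_n$ is flat cohomology.
\item A \emph{lattice} in a quadratic space over $R[1/q]$ is a finitely generated $R$-submodule which is self-dual and even ($x^2\in2R$). For a K3 surface $X$, the module $\rH^2(X,R)$ is a lattice.
\item On crystalline $\rH^2$ we put $\varphi=p^{-1}\Phi$, where $\Phi$ is Frobenius. Thus $\varphi x\cdot\varphi y=\sigma(x\cdot y)$, where $\sigma$ is the Frobenius of $W$.
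\item Let $V=\rH^2(X,W)[1/p]$. If a lattice $L\subset V$ is a K3 crystal, its Hodge slopes are $0,1,\dots,1,2$, so $(L+\varphi L)/L$ has length one. Call $X$ \emph{supersingular} if all slopes of $V$ equal $1$. Otherwise the slopes are $1-1/h$, $1$, $1+1/h$ with multiplicities $h$, $22-2h$, $h$. In that case Katz's Newton--Hodge decomposition \cite[Thm~1.6.1]{Katz} gives
\[
L=L_{<1}\oplus L_1\oplus L_{>1}.
\]
Here $\varphi L_1=L_1$, the operator $\varphi^{-1}$ preserves $L_{<1}$ and is topologically nilpotent on it, and the outer summands are dual to each other and orthogonal to $L_1$.
\end{itemize}

\section{B-fields and twisted Chern characters}\label{sec:B}

\subsection{Flat cohomology classes}
For $Z$ smooth and projective there is a functorial map
\[
c:\rH^2(Z,\mu_n)\to\rH^2(Z,R/n)
\]
which sends the Kummer class of a line bundle to its first Chern class modulo $n$. For $q\neq p$ it is the projection to the $q$-primary part. For $q=p$ it is that projection followed by
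$d\log:\rH^2(Z,\mu_{p^e})=\rH^1_\et(Z,\cO^\times/\cO^{\times p^e})\to\rH^2(Z/W_e)$, where $p^e$ exactly divides $n$ \cite[II.5]{Illusie}. If $Z$ is a K3 surface or a product of two, then $\rH^*(Z,R)$ is torsion free and the target of $c$ is $\rH^2(Z,R)/n$.

\begin{lemma}\label{lem:flat}
Let $X$ be a K3 surface and $H=\rH^2(X,R)$. The map $c:\rH^2(X,\mu_q)\to H/qH$ is injective, and bijective if $q\ne p$. If $q=p$, its image contains the reduction of every $b\in H$ with $\varphi b-b\in pH$.
\end{lemma}

\begin{proof}
Only $q=p$ needs an argument. Let $Z\Omega^1$ be the sheaf of closed $1$-forms and $C$ the Cartier operator. The exact sequence of \'etale sheaves
\[
0\to\cO^\times/\cO^{\times p}\xrightarrow{d\log}Z\Omega^1\xrightarrow{1-C}\Omega^1\to0
\]
and the vanishing of $\rH^0(\Omega^1)$ identify $\rH^2(X,\mu_p)$ with the kernel of $1-C$ on $\rH^1(Z\Omega^1)$. Since $\rH^1(\cO)=0$, the triangle $Z\Omega^1[-1]\to\Omega^{\ge1}\to\mathcal H^2(\Omega^\bullet)[-2]$ identifies $\rH^1(Z\Omega^1)$ with the intersection $F^1\cap F^1_{\mathrm{con}}$ of the Hodge and conjugate filtrations in $\rH^2_\dR(X)=H/pH$. This proves injectivity.

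The theorem of Mazur and Ogus \cite[Thm~8.26]{BO} says that if $b$ and $\varphi b$ both lie in $H$, then $\bar b\in F^1$, $\overline{\varphi b}\in F^1_{\mathrm{con}}$, and $C$ sends the class of $\overline{\varphi b}$ in $\rH^1(\mathcal H^1(\Omega^\bullet))$ to the class of $\bar b$ in $\rH^1(\Omega^1)$. When $\overline{\varphi b}=\bar b$, this means that $\bar b$ lies in $\rH^1(Z\Omega^1)$ and is killed by $1-C$.
\end{proof}

\subsection{Twisted Chern characters}
Let $Z$ be a K3 surface or a product of two, and let $\alpha\in\Br(Z)$. Fix an $\alpha$-twisted vector bundle $G$ of rank $n>0$. For an $\alpha$-twisted vector bundle $E$ one sets
\[
\ch_G(E)=\sqrt[n]{\ch(E^{\otimes n}\otimes\det G^{-1})},\qquad v_G(E)=\ch_G(E)\sqrt{\td Z},
\]
and extends additively to $D^b(Z,\alpha)$; see \cite[\S2]{Huy} and \cite[\S3]{BY}. The definition involves only $n$ and $\det G$. Any other normalization multiplies $\ch_G$ by the exponential of a rational divisor class.

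Let $w(G)\in\rH^2(Z,\mu_n)$ be the class of the gerbe of $\alpha$-twisted $n$-th roots of $\det G$. It maps to $\alpha$ in $\Br(Z)$, and it vanishes exactly when such a root exists globally.

\begin{definition}
A \emph{B-field} for $G$ at $q$ is a class $B=b/n$, where $b\in\rH^2(Z,R)$ lifts $c(w(G))$. It is unique up to $\rH^2(Z,R)$.
\end{definition}

\begin{lemma}\label{lem:integral}
Let $B$ be a B-field for $G$, and let $E\in D^b(Z,\alpha)$ have rank $r$. Then
\[
e^B\ch_G(E)=r+c_1+\bigl(\tfrac12c_1^2-c_2\bigr)+\cdots\qquad\text{with }c_i\in\rH^{2i}(Z,R).
\]
If $q=p$, one can choose $B$ so that $\varphi B-B\in\rH^2(Z,W)$.
\end{lemma}

\begin{proof}
Let $\pi:P\to Z$ be the Brauer--Severi variety of $G$, with its tautological twisted line bundle $\cO(1)$, so that $E'=\pi^*E\otimes\cO(1)$ is untwisted. Call a rational class on $P$ integral if it comes from $\rH^*(P,R)$. Put $\eta=c_1(G')/n$, so that $\pi^*\ch_G(E)=e^{-\eta}\ch(E')$.

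The class $\pi^*w(G)$ is the Kummer class of $\det G'$. Hence $c_1(G')\equiv\pi^*b$ modulo $n$, and $t=\eta-\pi^*B$ is integral. On the fibers $t$ is the hyperplane class, so $\pi_*(t^{n-1}\pi^*x)=x$. Therefore a rational class $x$ on $Z$ is integral as soon as $\pi^*x$ is. Now $\pi^*(e^B\ch_G(E))=e^{-t}\ch(E')$, which gives
\[
\pi^*c_1=c_1(E')-rt,\qquad \pi^*c_2=c_2(E')-(r-1)c_1(E')t+\tbinom r2t^2 .
\]
Both classes are integral, which proves the first assertion.

Let $q=p$, and represent $t$ by an element of $\rH^2(P,W)$. The map $\rH^2(Z,W)\to\rH^2(Z,\cO)=\rH^2(P,\cO)$ is onto. After changing $B$ by an integral class, we may thus assume that $t$ maps to zero in $\rH^2(P,\cO)$. Frobenius on $\rH^2_\dR(P)$ factors through $\rH^2(P,\cO)$, so $\Phi t$ is divisible by $p$. As $\varphi\eta=\eta$, the class $\pi^*(\varphi B-B)=t-\varphi t$ is integral.
\end{proof}

\begin{corollary}\label{cor:surface}
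If $Z$ is a K3 surface and $v_G(E)=(n,0,s)$, then $s+nB^2/2\in R$.
\end{corollary}

\begin{proof}
The degree four part of $e^B\ch_G(E)$ is $s-n+nB^2/2$. It lies in $R$ because $c_1^2\in2R$.
\end{proof}

\section{Action on cohomology}\label{sec:action}

Let $\Psi:D^b(Y,\beta)\to D^b(X,\alpha)$ be a Fourier--Mukai equivalence between twisted K3 surfaces, with kernel $\cE$ of rank $r$ on $X\times Y$. Fix a vector bundle $G$ of positive rank with the same twisting as $\cE$. Normalize Mukai vectors on $X$ by $G|_{X\times y}$, and on $Y$ by $G^\vee|_{x\times Y}$, for closed points $x$ and $y$.

By Grothendieck--Riemann--Roch, the correspondence $\psi=v_G(\cE)_*$ satisfies $\psi(v(N))=v(\Psi N)$. It is an isometry $\rH^*(Y)_\bQ\to\rH^*(X)_\bQ$ for the Mukai pairing, and its inverse is induced by $\Psi^{-1}$ (see \cite{Mukai}, \cite[\S4]{HuySt}). Its restriction $\NS(Y)^\perp\to\NS(X)^\perp$ does not depend on the normalization.

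Let $\kappa:\rH^2(Y)_\bQ\to\rH^2(X)_\bQ$ be the component of $\psi$ between the second cohomology groups. It is given by the K\"unneth component of $\ch_G(\cE)$ in $\rH^2\otimes\rH^2$. Write the degree two part of $\ch_G(\cE)$ as $D_X+D_Y$, and a B-field for $G$ as $B=B_X+B_Y$. By Lem.~\ref{lem:integral}, the class $D_X+rB_X$ is integral, and so is the $\rH^2\otimes\rH^2$ component of $e^B\ch_G(\cE)$. (The corresponding component of $c_1^2/2$ is $c_{1,X}\otimes c_{1,Y}$, with no denominator.) Explicitly,
\begin{equation}\label{eq:key}
\kappa(u)+(u\cdot D_Y)B_X+(u\cdot B_Y)(D_X+rB_X)\in\rH^2(X,R)\qquad\text{for all }u\in\rH^2(Y,R).
\end{equation}

\begin{proposition}\label{prop:slope}
A derived isogeny $f:\fh^2(Y)\to\fh^2(X)$ maps $\rH^2(Y,W)_{<1}$ onto $\rH^2(X,W)_{<1}$.
\end{proposition}

\begin{proof}
We may assume that $f$ is primitive and comes from $\Psi$. Let $u\in\rH^2(Y,W)_{<1}$. It is orthogonal to all divisor classes, so $f(u)=\kappa(u)$ and $u\cdot D_Y=0$. Choose $B$ with $\varphi B-B$ integral. For $z\in\rH^2(Y,W)$ we then have
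\[
z\cdot B_Y\equiv z\cdot\varphi B_Y=\sigma(\varphi^{-1}z\cdot B_Y)\pmod W .
\]
The classes $\varphi^{-m}u$ are integral and tend to $0$, so iterating shows that $u\cdot B_Y\in W$. By \eqref{eq:key}, $f(u)$ is integral. It lies in the slope $<1$ part because $f$ commutes with $\varphi$. The same argument applies to $f^{-1}$.
\end{proof}

\section{Existence theorems}\label{sec:existence}

\subsection{Neighbors}
Let $H$ be a lattice over $R=R_q$. A \emph{step} for $H$ is a vector $B\in q^{-1}H\smallsetminus H$ with $B^2\in2R$. Put
\[
H_B=\{x\in H: x\cdot B\in R\},\qquad H^B=H_B+RB .
\]

\begin{lemma}[Kneser]\label{lem:kneser}
There are exactly two lattices contained in $H+RB$, namely $H$ and $H^B$.
\end{lemma}

\begin{proof}
The dual of $H+RB$ is $H_B$, which has colength one in $H$ and contains $qB$. So the lattices in question correspond to the lines in the plane $(H+RB)/H_B$ which are isotropic for the form $x^2/2$ modulo $R$. Choose $C\in H$ with $C\cdot B=1/q$. Then $B,C$ is a basis of this plane, and $(\lambda B+\mu C)^2/2\equiv\lambda\mu/q$. The isotropic lines are therefore spanned by $C$ and by $B$.
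\end{proof}

\begin{lemma}\label{lem:chain}
Let $S\subset H[1/q]$ be a finitely generated $\bZ_q$-submodule with $x^2\in2R$ for all $x\in S$. There is a chain of lattices $H=H_0,H_1,\dots,H_m$ with $S\subset H_m$, in which $H_{i+1}=H_i^{B_i}$ for a step $B_i\in S$.
\end{lemma}

\begin{proof}
Induct on the order of the finite group $S/(S\cap H)$. If it is nonzero, choose $B\in S$ whose class has order $q$. Then $B$ is a step. The pairing is $R$-valued on $S$, so $S\cap H\subset H_B$. Hence $S\cap H^B$ contains both $S\cap H$ and $B$.
\end{proof}

\subsection{Construction of derived isogenies}
Let $H$ be a lattice in $\rH^2(X,R)[1/q]$. We call a step $B$ for $H$ \emph{admissible} if $q\ne p$, or if $q=p$ and $\varphi B-B\in H+\varphi H$. In particular, steps fixed by $\varphi$ are admissible.

\begin{proposition}\label{prop:step}
Let $B$ be an admissible step for $H=\rH^2(X,R_q)$. There is a primitive derived isogeny $f:\fh^2(Y)\to\fh^2(X)$ with $f(\rH^2(Y,R_q))=H^B$, and with $f(\rH^2(Y,R_{q'}))=\rH^2(X,R_{q'})$ for all primes $q'\ne q$.
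\end{proposition}

\begin{proof}
We first check that $qB$ reduces to $c(a)$ for some nonzero $a\in\rH^2(X,\mu_q)$. For $q\ne p$ this is clear. For $q=p$, write $\varphi B-B=z+\varphi z'$ with $z,z'\in H$, and apply Lem.~\ref{lem:flat} to $p(B-z')$.

Since $(qB)^2\in2qR$, Thm~\ref{thm:moduli} gives an equivalence $\Psi:D^b(Y,\beta)\to D^b(X,\alpha)$ whose kernel $\cE$ is a vector bundle of rank $q$, and whose restrictions $\cE_y=\cE|_{X\times y}$ have $w(\cE_y)=a$. Use the notation of \S\ref{sec:action} with $G=\cE$, and put $\cE_x=\cE|_{x\times Y}$. Then $D_X=D_Y=0$, and we may choose the B-field at $q$ with $B_X=B$.

We have $\Psi(\cO_y)=\cE_y$ and $\Psi(\cE_x^\vee)=\cO_x[-2]$. So $v(\cE_y)$ and $v(\cE_x^\vee)$ are isotropic. They have the form $(q,0,*)$, hence both equal $(q,0,0)$. Thus
\begin{equation}\label{eq:swap}
\psi(0,0,1)=(q,0,0),\qquad\psi(q,0,0)=(0,0,1).
\end{equation}
Taking orthogonal complements, $\psi$ restricts to an isometry $\kappa:\rH^2(Y)_\bQ\to\rH^2(X)_\bQ$. Its restriction $\NS(Y)_\bQ\to\NS(X)_\bQ$, together with the isomorphism of transcendental motives induced by $\Psi$, defines a primitive derived isogeny $f$ with realization $\kappa$.

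At a prime $q'\ne q$, the class $0$ is a B-field for $\cE$. So \eqref{eq:key} gives $\kappa(\rH^2(Y,R_{q'}))\subset\rH^2(X,R_{q'})$, and equality holds by self-duality. At $q$ it gives
\[
\kappa(u)\equiv-(u\cdot qB_Y)\,B\pmod H\qquad\text{for }u\in\rH^2(Y,R).
\]
By Lem.~\ref{lem:kneser}, $\kappa(\rH^2(Y,R))$ is $H$ or $H^B$, and it is $H$ only if $B_Y$ is integral.

Suppose $B_Y$ is integral. Then $w(\cE_x)=0$ by Lem.~\ref{lem:flat}, so $\det\cE_x^\vee\cong N^{\otimes q}$ for a $\beta$-twisted line bundle $N$. We have $v(N)=(1,0,1)$, so $v(\Psi N)=(q,0,1/q)$ by \eqref{eq:swap}. Cor.~\ref{cor:surface} gives $1/q+qB^2/2\in R$, which contradicts $B^2\in2R$.
\end{proof}

Call a lattice $L\subset\rH^2(X,R_q)[1/q]$ \emph{realizable} if some derived isogeny $\fh^2(Y)\to\fh^2(X)$ maps $\rH^2(Y,R_q)$ onto $L$ and identifies the integral cohomology at all other primes. Isogenies are isometries and commute with $\varphi$. So Prop.~\ref{prop:step}, applied to $Y$, says:
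\begin{equation}\label{eq:closed}
\text{if $L$ is realizable and $B$ is an admissible step for $L$, then $L^B$ is realizable.}
\end{equation}

\subsection{Reversing a step}
The next lemma is needed only for supersingular surfaces.

\begin{lemma}\label{lem:reverse}
Let $L\subset\rH^2(X,W)[1/p]$ be a lattice such that $(L+\varphi L)/L$ has length at most one, and let $B$ be a step for $L$ with $\varphi B=B$. Then $L^B$ satisfies the same length condition, and $L=(L^B)^C$ for an admissible step $C$ for $L^B$.
\end{lemma}

\begin{proof}
We have $\varphi(L^B)=\varphi(L_B)+WB$ and $\varphi(L_B)=(\varphi L)_B$. Hence $\varphi(L_B)\cap L\subset L^B$. So $(L^B+\varphi(L^B))/L^B$ is a quotient of $\varphi(L_B)/(\varphi(L_B)\cap L)$, which embeds in $(L+\varphi L)/L$. This proves the first claim.

Next, $B\notin L+\varphi L$. Otherwise $L+\varphi L=L+WB$, so $\varphi L=L^B$ by Lem.~\ref{lem:kneser}, and then $B=\varphi^{-1}B\in L$. By duality there is thus $C\in L\cap\varphi L$ with $C\cdot B=1/p$. This $C$ is a step for $L^B$, and $L\subset L^B+WC$, so $L=(L^B)^C$. Finally, $\varphi C-C$ lies in $\varphi L$ and is orthogonal to $B$. It therefore lies in $\varphi(L_B)\subset\varphi(L^B)$, and $C$ is admissible.
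\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Prop.~\ref{prop:slope} shows that (a) implies (b). Assume (b). The image of $\iota$ is a product of lattices, one for each prime. It has bounded denominators, so by self-duality its $q$-component equals $\rH^2(X,R_q)$ for almost all $q$. We correct the remaining primes one at a time, starting with $p$, and each time replace $X$ by the new surface. It thus suffices to show that the $q$-component $L$ of $\im(\iota)$ is realizable. Put $H=\rH^2(X,R_q)$ and $V=H[1/q]$.

\emph{The case $q\ne p$.} Apply Lem.~\ref{lem:chain} with $S=L$. The last lattice of the chain contains $L$, so equals $L$. It is realizable by \eqref{eq:closed}.

\emph{The case $q=p$, with $X$ not supersingular.} By (b), $L_{<1}=H_{<1}$, and by duality $L_{>1}=H_{>1}$. Apply Lem.~\ref{lem:chain} with $S=L^{\varphi=1}$, which spans $L_1$ over $W$. The steps are fixed by $\varphi$, hence admissible. They are orthogonal to $H_{<1}\oplus H_{>1}$, so every lattice of the chain contains this module. The last one therefore contains $L$, so equals $L$. It is realizable by \eqref{eq:closed}.

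\emph{The case $q=p$, with $X$ supersingular.} Now $V^{\varphi=1}$ is a quadratic space over $\bQ_p$ which spans $V$. Choose a finitely generated $\bZ_p$-submodule $T\subset V^{\varphi=1}$ of full rank on which the pairing is integral, and maximal with this property.

We recall why $T^\vee/T$ has length at most two. If $x\in T^\vee$ had order $p^m$ modulo $T$ with $m\ge2$, the pairing would be integral on $T+\bZ_p\,p^{m-1}x$. So $T^\vee/T$ is an $\mathbf F_p$-vector space. By maximality the quadratic form $px^2\bmod p$ on it is anisotropic, so its dimension is at most two. Consequently $T\otimes W$ has colength at most one in every lattice containing it.

Apply Lem.~\ref{lem:chain} with $S=T$, both to $H$ and to $L$. We obtain chains ending in lattices $H'$ and $L'$ which contain $T$. By \eqref{eq:closed}, $H'$ is realizable. In particular it is a K3 crystal, so $\varphi H'\ne H'$. Since $H'$ and $\varphi H'$ both contain $T$, we get $H'\cap\varphi H'=T\otimes W$ and $H'+\varphi H'=T^\vee\otimes W$.

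The last module is stable under $\varphi$. So any $B\in\varphi H'\smallsetminus H'$ is an admissible step for $H'$, and $L'\subset T^\vee\otimes W=H'+WB$. By Lem.~\ref{lem:kneser}, $L'$ is $H'$ or $(H')^B$, and is therefore realizable. By Lem.~\ref{lem:reverse} and induction, the chain from $L$ to $L'$ can be traversed backwards by admissible steps. Hence $L$ is realizable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $X$ is supersingular, (b) is vacuous. Otherwise let $H=\rH^2(X,W)$ and $L=\iota(\Lambda_p)$. Take the least $i\in\bZ$ such that $L_{<1}\subset N:=\varphi^iH_{<1}$. As $N$ has rank $h$ and $\varphi$ has slope $-1/h$ on it, $N/\varphi^{-1}N$ has length one. So $N=L_{<1}+\varphi^{-1}N$. Iterating gives $N=L_{<1}+\varphi^{-m}N$ for all $m\ge1$, and hence $N=L_{<1}$.

The relative Frobenius $F:X\to X^{(p)}$ is purely inseparable of degree $p^2$. So $p^{-1}F^*$ is an isogeny, and it maps $\rH^2(X^{(p)},W)$ onto $\varphi H$. As $k$ is perfect, composing such isogenies or their inverses gives an isogeny $g:\fh^2(X^{(p^i)})\to\fh^2(X)$ which maps crystalline cohomology onto $\varphi^iH$. Now $g^{-1}\circ\iota$ satisfies (b), and Thm~\ref{thm:main} applies to $X^{(p^i)}$.
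\end{proof}

\appendix
\section{Moduli of twisted vector bundles of prime rank}

The following is the prime rank case, in characteristic $p$, of theorems of Mukai \cite{Mukai} and Yoshioka \cite{Yoshioka}. For lack of a reference covering $q=p$ in all heights, we give the standard argument.

\begin{theorem}\label{thm:moduli}
Let $X$ be a K3 surface over $k$, and let $a\in\rH^2(X,\mu_q)$ be a nonzero class with image $\alpha\in\Br(X)$. Suppose that $c(a)$ lifts to $b\in\rH^2(X,R)$ with $b^2\in2qR$. Then there are a twisted K3 surface $(Y,\beta)$ and a Fourier--Mukai equivalence $D^b(Y,\beta)\to D^b(X,\alpha)$ whose kernel $\cE$ is a vector bundle of rank $q$ with $w(\cE|_{X\times y})=a$ for $y\in Y(k)$.
\end{theorem}

We quote four results.
\begin{enumerate}
\item[(i)] In any characteristic, Gieseker semistable sheaves on $X$ with fixed Mukai vector have a projective moduli scheme \cite{Maruyama}. So do torsion free, generically simple modules with fixed Hilbert polynomial over an Azumaya algebra \cite[Thm~2.4]{HoffSt}. Over the stable locus, which is everything in the second case, the parameter scheme is a principal $\mathrm{PGL}$-bundle over the moduli scheme.
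\item[(ii)] For any polarization of $X$, a primitive isotropic Mukai vector of positive rank is the Mukai vector of a semistable sheaf \cite[Thm~3.16(1), Rmk~3.17]{LO}.
\item[(iii)] On a complex projective twisted K3 surface, a primitive algebraic Mukai vector of positive rank and square $\ge-2$ is the Mukai vector of a twisted sheaf which is stable for a general polarization \cite[Thm~3.16]{Yoshioka}.
\item[(iv)] A triple consisting of $X$, a class in $\rH^2(X,\mu_n)$ and an ample line bundle lifts to a discrete valuation ring of characteristic zero with residue field $k$ \cite[Thm~1.1]{BraggLifts}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Write $a$ as the class of the gerbe of $q$-th roots of a $q\alpha$-twisted line bundle $\cL$, and normalize Mukai vectors by $(q,\cL)$. Let $M$ be the moduli space of slope stable $\alpha$-twisted sheaves with Mukai vector $(q,0,0)$. These sheaves have determinant $\cL$. We first show that $M$ is projective and nonempty for a suitable polarization.

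\emph{Suppose $\alpha\ne0$.} The rank of every twisted sheaf is then divisible by $q$. So torsion free twisted sheaves of rank $q$ are generically simple and stable, and $M$ is projective by (i).

Lift $(X,a)$ by (iv) to a complete discrete valuation ring. The Brauer class is nonzero on the geometric generic fiber, since a twisted line bundle there would extend and specialize. Descend this fiber to a subfield of $\mathbf C$, and lift its class to an integral Betti class $\xi$, which is then not divisible by $q$. Choose $m\in\bZ$ with $0\le\xi^2-2qm<2q$, and put $s=m-\xi^2/2q$. The vector $(q,\xi,m)=e^{\xi/q}(q,0,s)$ is primitive, and algebraic for the B-field $\xi/q$. By (iii) and spreading out, after a finite extension of the base the generic fiber carries a torsion free twisted sheaf with Mukai vector $(q,0,s)$.

Its double dual extends to a reflexive sheaf on the total space, which is regular of dimension three. The special fiber $E$ of the extension is torsion free, and $v(E)=(q,0,s')$ with $s'\in s+\bZ_{\ge0}$. Cor.~\ref{cor:surface}, with $G=E^{\vee\vee}$ and $B=b/q$, gives $s'\in R$. As $s\in q^{-1}\bZ$ and $-1<s\le0$, it follows that $s=0$. A subsheaf of $E$ of colength $s'$ is then a point of $M$.

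\emph{Suppose $\alpha=0$.} Then $\cL=\cO(D)$ with $D\notin q\Pic(X)$. Since $D\equiv b$ modulo $q$, the even integer $D^2$ is divisible by $2q$. Our sheaves are those with the ordinary Mukai vector $(q,D,D^2/2q)$, which is primitive and isotropic. By (i) and (ii), it suffices to find a polarization for which every slope semistable sheaf with this vector is slope stable.

Consider a strictly slope semistable one, with torsion free stable factors $E_i$ of normalized Mukai vectors $(r_i,D_i,s_i)$. The class $qD_i=qc_1(E_i)-r_iD$ is integral, nonzero and orthogonal to the polarization, so $D_i^2<0$. From $D_i^2-2r_is_i\ge-2$ and $\sum s_i=0$ we get $-D_i^2\le2q^2$. The hyperplanes orthogonal to classes in $q^{-1}\Pic(X)$ of square in $[-2q^2,0)$ are locally finite in the ample cone. Any polarization outside them works.

\emph{The universal bundle.} Let $E\in M$ have colength $\lambda$ in $E^{\vee\vee}$. The double dual is stable, so $-2q\lambda=v(E^{\vee\vee})^2\ge-2$. Hence $E$ is locally free. Obstructions to deforming $E$ have trace zero, since $\det E$ deforms. The trace $\Ext^2(E,E)\to\rH^2(\cO)$ is injective, being dual to $k\xrightarrow{\sim}\Hom(E,E)$. So $M$ is smooth, with two-dimensional tangent spaces $\Ext^1(E,E)$. Let $Y$ be a connected component. By (i), for some $\beta\in\Br(Y)$ there is a universal twisted vector bundle $\cE$ on $X\times Y$, which defines a functor $\Psi:D^b(Y,\beta)\to D^b(X,\alpha)$.

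\emph{The equivalence.} We follow Bridgeland \cite{Bridgeland}. Let $\Psi^L$ be the left adjoint and put $Q_y=\Psi^L\Psi(\cO_y)$, so that $\Ext^i(Q_y,\cO_{y'})=\Ext^i(\cE_y,\cE_{y'})$. These groups vanish for $i\notin[0,2]$. They also vanish for $y'\ne y$, by stability, Serre duality and $\chi(\cE_y,\cE_{y'})=0$. So $Q_y$ is supported at $y$ and is locally a complex of free modules in degrees $[-2,0]$. By the acyclicity lemma it is a sheaf.

The counit $Q_y\to\cO_y$ induces bijections on $\Hom(-,\cO_y)$ and on $\Ext^1(-,\cO_y)$, the second being the Kodaira--Spencer map. It is therefore surjective, and its kernel has no nonzero map to $\cO_y$, so it is an isomorphism. Hence $\Psi$ is fully faithful. Since $D^b(X,\alpha)$ is indecomposable with Serre functor $[2]$, it has no nontrivial admissible subcategory, and $\Psi$ is an equivalence.

Comparing Serre functors gives $N\otimes\omega_Y\cong N$ for twisted vector bundles $N$ on $Y$, so $\omega_Y$ is torsion. The cohomological transform is an isomorphism preserving parity, so $b_2(Y)=22$. By the classification of surfaces \cite{BM}, $Y$ is a K3 surface.
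\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton Univ. Press, 1978.

\bibitem{BM} E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, II}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977.

\bibitem{BraggDerived} D.~Bragg, \emph{Derived equivalences of twisted supersingular K3 surfaces}, Adv. Math. \textbf{377} (2021); arXiv:1811.07379.

\bibitem{BraggLifts} D.~Bragg, \emph{Lifts of twisted K3 surfaces to characteristic $0$}, Int. Math. Res. Not. (2023); arXiv:1912.06961.

\bibitem{BL} D.~Bragg and M.~Lieblich, \emph{Twistor spaces for supersingular K3 surfaces}, arXiv:1804.07282.

\bibitem{BY} D.~Bragg and Z.~Yang, \emph{Twisted derived equivalences and isogenies between K3 surfaces in positive characteristic}, Algebra Number Theory \textbf{17} (2023), no.~5; arXiv:2102.01193.

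\bibitem{Bridgeland} T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999).

\bibitem{Buskin} N.~Buskin, \emph{Every rational Hodge isometry between two K3 surfaces is algebraic}, J. Reine Angew. Math. \textbf{755} (2019).

\bibitem{HoffSt} N.~Hoffmann and U.~Stuhler, \emph{Moduli schemes of generically simple Azumaya modules}, Doc. Math. \textbf{10} (2005); arXiv:math/0411094.

\bibitem{Huy} D.~Huybrechts, \emph{Motives of isogenous K3 surfaces}, Comment. Math. Helv. \textbf{94} (2019).

\bibitem{HuySt} D.~Huybrechts and P.~Stellari, \emph{Equivalences of twisted K3 surfaces}, Math. Ann. \textbf{332} (2005).

\bibitem{Illusie} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{12} (1979).

\bibitem{Katz} N.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979).

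\bibitem{Kneser} M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957).

\bibitem{LO} M.~Lieblich and M.~Olsson, \emph{Fourier--Mukai partners of K3 surfaces in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015); arXiv:1112.5114.

\bibitem{Maruyama} M.~Maruyama, \emph{Moduli of stable sheaves, II}, J. Math. Kyoto Univ. \textbf{18} (1978).

\bibitem{Mukai} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987.

\bibitem{Ogus} A.~Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque \textbf{64} (1979), 3--86.

\bibitem{Valloni} D.~Valloni, \emph{Neighbors and arithmetic of isogenous K3 surfaces}, arXiv:2206.02560.

\bibitem{Yoshioka} K.~Yoshioka, \emph{Moduli spaces of twisted sheaves on a projective variety}, Adv. Stud. Pure Math. \textbf{45} (2006); arXiv:math/0411538.

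\bibitem{Zou} H.~Zou, \emph{Rational multisections and unirationality of supersingular K3 surfaces}, arXiv:2611.26115.

\end{thebibliography}

\end{document}
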